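\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathfrak{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Large partial sums force zeros of $L$-functions]{A short proof that large partial sums of Dirichlet coefficients force zeros of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L(s,\pi)$ be an $L$-function of analytic conductor $\CC$ obeying a weak Ramanujan hypothesis. Kerr, Klurman, and Thorner showed that if the sum of its first $x$ coefficients is large, then a disc centered on the line $\re(s)=1$ contains many zeros. We give a short, self-contained proof based on Perron's formula and the three circles theorem. The proof also reduces the factor $(\log\CC/\log x)^{\delta}$ in the radius of the disc to $\log(\log\CC/\log x)$.
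\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Granville and Soundararajan \cite{GS_JEMS} showed that a large character sum would force the generalized Riemann hypothesis (GRH) to fail at many zeros. Let $\chi$ be a primitive character modulo $q$. If $|\sum_{n\leq x}\chi(n)|\gg x$ for $x=q^{\epsilon}$, then their work produces $\gg\epsilon^2\log q$ zeros of $L(s,\chi)$ of bounded height and real part at least $\frac34$. They expected that $\epsilon^2$ could be raised to $\epsilon^{1+\delta}$ for any $\delta>0$. Frechette, Gerbelli-Gauthier, Hamieh, and Tanabe \cite{FGGHT} carried the method over to holomorphic cusp forms. Kerr, Klurman, and Thorner \cite{KKT} then obtained the proportion $\epsilon^{1+\delta}$ for a wide class of $L$-functions of arbitrary degree.

We give a simpler proof of the main theorem of \cite{KKT}. At no extra cost, it yields the proportion $\epsilon/\log(1/\epsilon)$. For cusp forms, the outcome is as follows (compare \cite[Corollary 1.2]{KKT}). Zeros are always counted with multiplicity.

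\begin{corollary}
\label{cor:cusp}
There is an absolute constant $c>0$ with the following property. Let $f$ be a holomorphic Hecke cusp form of weight $k$ for $\mathrm{SL}_2(\mathbb{Z})$, with normalized Hecke eigenvalues $\lambda_f(n)$. Suppose that $x\in[c,\sqrt{k}]$, $N\in[1,(\log x)^{1/10}]$, and $|\sum_{n\leq x}\lambda_f(n)|\geq (x\log x)/N$. Then
\[
\#\Big\{\rho\colon L(\rho,f)=0,~|1-\rho|<\frac{L}{\log x}\log\frac{\log k}{\log x}\Big\}\geq \frac{L}{c}\qquad\text{for all } L\in[cN^{8/3},\log x].
\]
\end{corollary}

The general setting is the class $\mathfrak{S}(m)$ of \cite{KKT}, which goes back to Soundararajan \cite{Sound}. Given an integer $m\geq1$, it consists of the entire functions $L(s,\pi)$ with three properties.

First, for $\re(s)>1$ there are absolutely convergent expansions
\[
L(s,\pi)=\sum_{n=1}^{\infty}\frac{\lambda_{\pi}(n)}{n^s}=\prod_p\prod_{j=1}^m\Big(1-\frac{\alpha_{j,\pi}(p)}{p^s}\Big)^{-1},\qquad |\alpha_{j,\pi}(p)|\leq p^{1-1/m}.
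\]

Second, there is a gamma factor\footnote{In \cite{Sound}, it carries the additional factor $\pi^{-ms/2}$. We allow either normalization, since the logarithmic derivatives differ by a constant that is harmless in Lemma~\ref{lem:zerosum}.}
\[
L(s,\pi_{\infty})=q_{\pi}^{s/2}\prod_{j=1}^m\Gamma\Big(\frac{s+\mu_{\pi}(j)}{2}\Big),\qquad q_\pi\geq1,\quad \re(\mu_{\pi}(j))\geq-1+\frac1m,
\]
such that $\xi(s)=L(s,\pi)L(s,\pi_\infty)$ is entire of order $1$ and satisfies $\xi(s)=W(\pi)\overline{\xi(1-\overline{s})}$ with $|W(\pi)|=1$. The analytic conductor is $\CC=q_\pi\prod_{j=1}^m(|\mu_\pi(j)|+3)$.

Third, on writing $-(L'/L)(s,\pi)=\sum_n a_\pi(n)\Lambda(n)n^{-s}$ with $a_\pi$ supported on prime powers, there are integers $\kappa,A_0\geq1$ for which
\begin{equation}
\label{eqn:WR}
\sum_{u<n\leq eu}\frac{|a_\pi(n)|^2\Lambda(n)}{n}\leq\kappa^2+\frac{A_0}{\log (eu)}\qquad(u\geq1).
\end{equation}

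Put $S(x,\pi)=\sum_{n\leq x}\lambda_\pi(n)$ and $\ell_\kappa=\min\{\kappa(1-\sqrt{2/\pi}),1\}+1/1000$. Here is the theorem that we reprove.

\begin{theorem}[{\cite[Theorem 1.3]{KKT}}]
\label{thm:KKT}
Let $\delta\in(0,\frac12]$ and $L(s,\pi)\in\mathfrak{S}(m)$. There are constants $C_1,\dots,C_6>0$, depending only on $\delta$, $\kappa$, $A_0$, and $m$, with the following property. Suppose that $\CC\geq C_1$,
\begin{gather*}
x\in[\exp((\log\CC)^{1-1/(50m)}),\sqrt{\CC}],\qquad N\in[1,(\log x)^{1/(100m)}],\\
L\in\Big[C_2N^{2/\ell_\kappa}\Big(\frac{\log\CC}{\log x}\Big)^{1-2\delta},\,C_3\log x\Big],
\end{gather*}
and $|S(x,\pi)|=x(\log x)^{\kappa-1}/N$. Then, for some real $\phi$ with $|\phi|\leq C_4N$,
\[
\#\Big\{\rho\colon L(\rho,\pi)=0,~|1+i\phi-\rho|<\frac{L}{\log x}\Big(\frac{\log\CC}{\log x}\Big)^{\delta}\Big\}\geq C_5L.
\]
If moreover every $a_\pi(n)$ is real and $L\geq C_6N^{6/\kappa}$, then this holds with $\phi=0$.
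\end{theorem}

Our argument leads directly to a stronger statement.

\begin{theorem}
\label{thm:main}
Let $L(s,\pi)\in\mathfrak{S}(m)$. There are constants $c_1,\dots,c_4>0$, depending only on $\kappa$, $A_0$, and $m$, with the following property. Suppose that $x\in[c_1,\sqrt{\CC}]$ and
\begin{equation}
\label{eqn:large}
|S(x,\pi)|\geq\frac{x(\log x)^{\kappa-1}}{N},\qquad 1\leq N\leq(\log x)^{1/10}.
\end{equation}
Then there is a real $\phi$ with $|\phi|\leq c_2N$ such that, for every $L\in[c_3N^{8/(2\kappa-1)},\log x]$,
\begin{equation}
\label{eqn:main}
\#\Big\{\rho\colon L(\rho,\pi)=0,~|1+i\phi-\rho|<\frac{L}{\log x}\log\frac{\log\CC}{\log x}\Big\}\geq c_4L.
\end{equation}
If every $a_\pi(n)$ is real, then this holds with $\phi=0$.
\end{theorem}

\begin{remark}
Let $\CC$ be large, and suppose that \eqref{eqn:large} holds for $x=\CC^\epsilon$, where $(\log\CC)^{-1/2}\leq\epsilon\leq\frac12$. The choice $L=(\log x)/(4\log(1/\epsilon))$ gives $\gg(\epsilon/\log(1/\epsilon))\log\CC$ zeros within $\frac14$ of $1+i\phi$.
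\end{remark}

\begin{remark}
Suppose that $L(s,\pi)$ has no zeros in a fixed half-plane $\re(s)>1-b$, where $b>0$. Taking $N$ and $L$ fixed in Theorem~\ref{thm:main}, we find that $S(x,\pi)=o(x(\log x)^{\kappa-1})$ when $x\leq\sqrt\CC$ and $(\log x)/\log\log\CC\to\infty$. This is the threshold found under GRH in \cite{GS_JAMS} for characters and in \cite{Lamzouri} for cusp forms. A zero-free half-plane has recently been announced for Dirichlet $L$-functions \cite{QRH}. That result does not cover the class $\mathfrak{S}(m)$, and we make no use of it.
\end{remark}

The proof in \cite{KKT}, which is the only earlier one that we know, builds on \cite{GS_JEMS}. It extends Hal\'asz's theorem and the Lipschitz estimate of \cite{GHS} to the hypothesis \eqref{eqn:WR}, and it compares the mean values of $\lambda_\pi(n)$ and $\lambda_\pi(n)n^{-i\phi}$. A Gaussian transform and the convexity bound then give a large value of $L(s,\pi)$ to the left of $\re(s)=1$. Finally, a hybrid Euler--Hadamard product converts this value into zeros. We need none of these results. Our proof has two steps.

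In the first step, we stay with Perron's integral at the single value $x$, so we never need to know how $S(x,\pi)$ varies with $x$ or under twisting. One integration by parts confines the integral to a segment of length $O(N^8/\log x)$. We then bend this segment into a semicircle. For the integral to be large, $|L(s,\pi)|$ must somewhere on the semicircle be much larger than at the mirror image point (Proposition~\ref{prop:growth}). The factorization $L'=L\cdot(L'/L)$ and the mean square estimates used here come from Hal\'asz's method \cite{Halasz,Montgomery}. The principle that an Euler product cannot be nearly maximal at two separated points appears in \cite{GS_decay,Sound,GHS,KKT}.

In the second step, we divide $L(s,\pi)$ by the linear factors belonging to its nearby zeros and apply the three circles theorem to the logarithmic derivative of the quotient (Proposition~\ref{prop:circles}). If these zeros are few, then the growth found in the first step is impossible. This adapts the classical proof of Backlund's criterion for the Lindel\"of hypothesis \cite[Theorem 13.5]{Titchmarsh} to small discs at the line $\re(s)=1$. The comparison of values at mirror image points is taken from \cite[Lemma 3.1]{GS_JEMS}, and the favorable sign of the nearby zeros is also used in \cite[Section 5]{KKT}.

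We quote only textbook facts: Chebyshev's bound, Stirling's formula, the truncated Perron formula, Plancherel's theorem, Hadamard's factorization and three circles theorems, and the estimate
\begin{equation}
\label{eqn:zeta}
\zeta(w)\ll|w-1|^{-1}+\log(|\im(w)|+2)\qquad(\re(w)>1).
\end{equation}
From now on, implied constants depend only on $\kappa$, $A_0$, and $m$, and $x$ is sufficiently large in terms of these. All constants are effective.

\section{Mean values of multiplicative functions}

Fix $L(s,\pi)\in\mathfrak{S}(m)$. We write $s=\sigma+it$, $F(s)=L(s,\pi)$, and $a(n)=a_\pi(n)$, and we set
\[
y=\log x,\qquad\sigma_0=1+\frac1y,\qquad T=y^{\kappa^2+2},\qquad\eta=\frac{2\kappa-1}{8}\geq\frac18.
\]
The functional equation plays no role in this section.

\subsection{Preliminary estimates}

We start with three routine consequences of \eqref{eqn:WR}. The first is \cite[(3.3)]{Sound}.

\begin{lemma}
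\label{lem:basic}
If $0<\alpha\leq1$ and $\tau\in\R$, then
\begin{align}
\sum_{n\geq2}\frac{|a(n)|^2\Lambda(n)}{n^{1+\alpha}\log n}&\leq\kappa^2\log\frac1\alpha+O(1),\label{eqn:mertens}\\
\sum_{n\geq2}\frac{|a(n)|\Lambda(n)}{n^{1+\alpha}}&\ll\frac1\alpha,\label{eqn:logderiv}\\
\int_{\tau-1}^{\tau+1}\Big|\frac{F'}{F}(1+\alpha+it)\Big|^2dt&\ll\frac1\alpha.\label{eqn:L2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eqn:WR}, the term $n=2$ in \eqref{eqn:mertens} is $O(1)$, and for $j\geq1$ the terms with $e^j<n\leq e^{j+1}$ contribute at most $\kappa^2e^{-j\alpha}/j+A_0/j^2$. Summing over $j$ gives \eqref{eqn:mertens}. Since $|a(n)|\leq1+|a(n)|^2$, Chebyshev's bound and \eqref{eqn:WR} show that $\sum_{n\leq u}|a(n)|\Lambda(n)\ll u$. This gives \eqref{eqn:logderiv} by partial summation. It also shows that the function
\[
v\longmapsto e^{-(1+\alpha)v}\sum_{n\leq e^v}a(n)\Lambda(n)n^{-i\tau},
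\]
which vanishes for $v<0$, is $O(e^{-\alpha v})$. Its Fourier transform at $t$ is
\[
-\frac{1}{1+\alpha+it}\cdot\frac{F'}{F}(1+\alpha+i\tau+it),
\]
so \eqref{eqn:L2} follows from Plancherel's theorem.
\end{proof}

In particular, $\log F(s)=\sum_{n\geq2}a(n)\Lambda(n)/(n^s\log n)$ converges absolutely for $\sigma>1$, and every zero of $F$ has real part at most $1$.

\begin{lemma}
\label{lem:twopoint}
If $0<\alpha\leq1$ and $\re(s_1),\re(s_2)\geq1+\alpha$, then
\[
|F(s_1)F(s_2)|\ll\alpha^{-3\kappa/2}\,|\zeta(s_1+\overline{s_2}-1-\alpha)|^{\kappa/2}.
\]
In particular, $F(1+\alpha+it)\ll\alpha^{-\kappa}$ for all real $t$.
\end{lemma}

\begin{proof}
For $n\geq2$, put $z_j=n^{1+\alpha-s_j}$. Since $|z_j|\leq1$, we have
\[
\re\big(a(n)(z_1+z_2)\big)\leq\frac{|a(n)|^2}{\kappa}+\frac{\kappa}{4}|z_1+z_2|^2\leq\frac{|a(n)|^2}{\kappa}+\frac\kappa2+\frac\kappa2\re(z_1\overline{z_2}).
\]
Multiply by $\Lambda(n)/(n^{1+\alpha}\log n)$ and sum over $n$. By \eqref{eqn:mertens}, we obtain
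\[
\log|F(s_1)F(s_2)|\leq\kappa\log\frac1\alpha+\frac\kappa2\log\zeta(1+\alpha)+\frac\kappa2\log|\zeta(s_1+\overline{s_2}-1-\alpha)|+O(1).
\]
As $\zeta(1+\alpha)\ll1/\alpha$, this proves the first claim. For the second, take $s_1=s_2=1+\alpha+it$.
\end{proof}

We now choose $\phi$, once and for all. Let $\mathcal{R}$ be the rectangle $\sigma_0\leq\sigma\leq2$, $|t|\leq T$. If every $a(n)$ is real, set $\phi=0$. Otherwise, let $\phi$ be the imaginary part of a point at which $|F|$ attains its maximum on $\mathcal R$.

\begin{lemma}
\label{lem:peak}
If $1\leq H\leq y/\log y$, $s\in\mathcal R$, and $|s-1-i\phi|\geq H/y$, then $F(s)\ll y^\kappa H^{-\kappa/4}$.
\end{lemma}

\begin{proof}
Let $s'=\overline{s}$ in the real case, and let $s'$ be the chosen maximum point otherwise. In both cases $|F(s)|\leq|F(s')|$, and $w=s+\overline{s'}-\sigma_0$ satisfies $\re(w)\geq\sigma$ and $|t-\phi|\leq|\im(w)|\leq2T$. Hence $|w-1|\geq H/y$, and \eqref{eqn:zeta} gives $\zeta(w)\ll y/H+\log y\ll y/H$. Lemma~\ref{lem:twopoint} with $\alpha=1/y$ now yields $|F(s)|^2\ll y^{3\kappa/2}(y/H)^{\kappa/2}$.
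\end{proof}

\subsection{Localizing Perron's formula}

For a bounded interval $J\subset\R$, define
\[
I(J)=\frac{1}{2\pi}\int_JF(\sigma_0+it)\frac{x^{\sigma_0+it}}{\sigma_0+it}\,dt.
\]

\begin{lemma}
\label{lem:perron}
We have $S(x,\pi)=I([-T,T])+O(x/y)$.
\end{lemma}

\begin{proof}
The truncated Perron formula \cite[Chapter II.2]{Tenenbaum} states that
\begin{equation}
\label{eqn:perron}
S(x,\pi)-I([-T,T])\ll x\sum_{n\geq1}\frac{|\lambda_\pi(n)|}{n^{\sigma_0}(1+T|\log(x/n)|)}.
\end{equation}
We use the majorant of \cite[Lemma 3.1]{Sound}, defined by
\[
\sum_{n\geq1}\frac{g(n)}{n^s}=\exp\Big(\sum_{n\geq2}\frac{|a(n)|^2\Lambda(n)}{n^s\log n}\Big).
\]
Since $\lambda_\pi(n)\log n=\sum_{d\mid n}a(d)\Lambda(d)\lambda_\pi(n/d)$ and $\sum_{d\mid n}\Lambda(d)=\log n$, the Cauchy--Schwarz inequality gives
\[
|\lambda_\pi(n)|^2\log n\leq\sum_{d\mid n}|a(d)|^2\Lambda(d)|\lambda_\pi(n/d)|^2.
\]
The same relation holds with equality when $|\lambda_\pi|^2$ is replaced by $g$, so $|\lambda_\pi(n)|^2\leq g(n)$ by induction. Thus $\sum_n|\lambda_\pi(n)|^2n^{-\sigma_0}\ll y^{\kappa^2}$ by \eqref{eqn:mertens}. Also, as $y\leq T\leq x$,
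\[
\sum_{n\geq1}\frac{1}{n^{\sigma_0}(1+T|\log(x/n)|)^2}\ll\frac1x\sum_{x/2\leq n\leq2x}\Big(1+\frac{T|n-x|}{x}\Big)^{-2}+\frac{y}{T^2}\ll\frac1T.
\]
By Cauchy--Schwarz, the right side of \eqref{eqn:perron} is therefore $\ll xy^{\kappa^2/2}T^{-1/2}=x/y$.
\end{proof}

The next lemma shows that an interval contributes little unless it is close to $\phi$.

\begin{lemma}
\label{lem:local}
Let $1\leq H\leq y/\log y$ and $\tau\in\R$, and let $J\subseteq[-T,T]\cap[\tau-1,\tau+1]$ be an interval. If $H=1$, or if $|t-\phi|\geq H/y$ for all $t\in J$, then
\[
I(J)\ll\frac{xy^{\kappa-1}}{(1+|\tau|)H^{\eta}}.
\]
\end{lemma}

\begin{proof}
Put $Y=yH^{-1/4}\in[1,y]$, and let $\|\cdot\|$ denote the $L^2$ norm over $t\in J$. For $t\in J$ and $1/y\leq\alpha\leq1$, either hypothesis gives $|\alpha+i(t-\phi)|\geq H/y$. Hence Lemmas~\ref{lem:twopoint} and~\ref{lem:peak} show that $F(1+\alpha+it)\ll\min\{Y,1/\alpha\}^\kappa$. We integrate $F'=F\cdot(F'/F)$ horizontally from $\sigma_0$ to $2$. Minkowski's inequality and \eqref{eqn:L2} give
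\begin{align*}
\|F(\sigma_0+it)\|&\leq\|F(2+it)\|+\int_{1/y}^1\|F'(1+\alpha+it)\|\,d\alpha\\
&\ll1+\int_0^\infty\min\{Y,1/\alpha\}^\kappa\frac{d\alpha}{\sqrt\alpha}\ll Y^{\kappa-1/2}.
\end{align*}
By Cauchy--Schwarz and \eqref{eqn:L2} again, $\int_J|F'(\sigma_0+it)|\,dt\ll Y^{\kappa-1/2}y^{1/2}$. Now integrate by parts in $I(J)$, using $x^{it}=e^{ity}$ and the bound $|\sigma_0+it|\gg1+|\tau|$ on $J$. This yields
\[
I(J)\ll\frac{x}{(1+|\tau|)y}\Big(\sup_{t\in J}|F(\sigma_0+it)|+\int_J|F'(\sigma_0+it)|\,dt\Big)\ll\frac{xY^{\kappa-1/2}}{(1+|\tau|)y^{1/2}},
\]
which is the stated bound.
\end{proof}

\begin{lemma}
\label{lem:localize}
If \eqref{eqn:large} holds, then $|\phi|\ll N$, and for $1\leq H\leq y/\log y$ we have
\[
S(x,\pi)=I([\phi-H/y,\phi+H/y])+O\big(xy^{\kappa-1}(H^{-\eta}+y^{-1/9})\big).
\]
\end{lemma}

\begin{proof}
Let $J_0=[\phi-1,\phi+1]\cap[-T,T]$. Cut $[-T,T]\setminus J_0$ at the integers, and apply Lemma~\ref{lem:local} to each piece with $y/\log y$ in place of $H$. The pieces contribute $\ll xy^{\kappa-1}(y/\log y)^{-1/8}\log T$ in total. By Lemma~\ref{lem:perron}, it follows that
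\begin{equation}
\label{eqn:J0}
S(x,\pi)=I(J_0)+O(xy^{\kappa-1-1/9}).
\end{equation}
Lemma~\ref{lem:local} with $H=1$ and $\tau=\phi$ now gives $1/N\ll1/(1+|\phi|)+y^{-1/9}$. Since $N\leq y^{1/10}$, we deduce that $|\phi|\ll N$. In particular, $J_0=[\phi-1,\phi+1]$. To finish, use Lemma~\ref{lem:local} to remove from \eqref{eqn:J0} the two intervals on which $H/y\leq|t-\phi|\leq1$.
\end{proof}

\section{$L$-function estimates}

\subsection{A sum over zeros}

Write $Q=\log\CC$. The following bound is standard, and it is our only use of the functional equation.

\begin{lemma}
\label{lem:zerosum}
If $z=1+r+i\tau$ with $1/Q\leq r\leq Q$ and $|\tau|\leq Q$, then
\[
\sum_{F(\rho)=0}\frac{1}{|z-\rho|^2}\ll\frac Qr.
\]
\end{lemma}

\begin{proof}
The zeros of $F$ are the zeros of $\xi$ together with the trivial zeros $-\mu_\pi(j)-2k$, where $1\leq j\leq m$ and $k\geq0$. The latter contribute at most $m\sum_{k\geq0}(r+2k)^{-2}\ll r^{-2}+r^{-1}\ll Q/r$.

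The zeros of $\xi$ lie in the strip $0\leq\sigma\leq1$. By Hadamard's factorization, the difference $\re(\xi'/\xi)(s)-\sum_{\xi(\rho)=0}\re(1/(s-\rho))$ is constant. By the functional equation, it changes sign under $s\mapsto1-\overline s$, so it is zero. Therefore
\[
\sum_{\xi(\rho)=0}\frac{r}{|z-\rho|^2}\leq\re\frac{\xi'}{\xi}(z)\leq\Big|\frac{F'}{F}(z)\Big|+\frac12\log q_\pi+\frac12\sum_{j=1}^m\Big|\frac{\Gamma'}{\Gamma}\Big(\frac{z+\mu_\pi(j)}{2}\Big)\Big|\ll Q.
\]
In the last step we used \eqref{eqn:logderiv} with $\alpha=1/Q$, and Stirling's formula in the form $(\Gamma'/\Gamma)(w)\ll\log(|w|+2)$ for $\re(w)\geq1/(2m)$.
\end{proof}

\subsection{Partial sums and the growth of $L$-functions}

Let $s^*=2\sigma_0-\overline{s}$ be the mirror image of $s$ in the line $\sigma=\sigma_0$. We show that a large partial sum forces $F$ to grow quickly across this line.

\begin{proposition}
\label{prop:growth}
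There is a constant $c_5=c_5(\kappa,A_0,m)\geq1$ with the following property. If \eqref{eqn:large} holds and $H=c_5N^{1/\eta}$, then some point $s$ with $\sigma<\sigma_0$ and $|s-\sigma_0-i\phi|=H/y$ satisfies
\begin{equation}
\label{eqn:growth}
|F(s)|>e^{y|s-s^*|/4}\,|F(s^*)|.
\end{equation}
\end{proposition}

\begin{proof}
For any fixed $c_5$, we have $H\leq c_5y^{4/5}\leq y/\log y$ once $x$ is large. By Cauchy's theorem, we may move the path of integration in $I([\phi-H/y,\phi+H/y])$ to the semicircle
\[
s=\sigma_0+i\phi-\frac Hye^{i\vartheta},\qquad|\vartheta|\leq\frac\pi2.
\]
On this path, $|s|\geq\frac12$, $|x^s|=xe^{1-H\cos\vartheta}$, and $y|s-s^*|=2H\cos\vartheta$. Since $|\phi|\ll N$, the point $s^*$ lies in $\mathcal R$. It also satisfies $|s^*-1-i\phi|\geq H/y$, so $F(s^*)\ll y^\kappa H^{-\kappa/4}\leq y^\kappa H^{-\eta}$ by Lemma~\ref{lem:peak}.

Suppose that \eqref{eqn:growth} fails whenever $|\vartheta|<\pi/2$. Then
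\[
I([\phi-H/y,\phi+H/y])\ll\frac{xy^\kappa}{H^\eta}\int_{-\pi/2}^{\pi/2}e^{-(H/2)\cos\vartheta}\,\frac Hy\,d\vartheta\ll\frac{xy^{\kappa-1}}{H^\eta}.
\]
Lemma~\ref{lem:localize} and \eqref{eqn:large} give $1/N\ll H^{-\eta}+y^{-1/9}$, and hence $1\ll c_5^{-\eta}+y^{-1/90}$. The implied constant is independent of $c_5$, so this is false when $c_5$ and $x$ are large.
\end{proof}

\section{A three circles estimate}

In the opposite direction, $F$ cannot grow quickly in a region with few zeros.

\begin{proposition}
\label{prop:circles}
Let $\tau\in[-Q,Q]$, $1/Q\leq\lambda\leq1$, and $4\leq K\leq Q/\lambda$. Let $Z$ be the number of zeros of $F$ in the disc $|\rho-1-i\tau|<4K\lambda$, and put $M=(Z+1)/\lambda$. If $\sigma<\sigma_0$ and both $s$ and $s^*$ are at distance at most $\lambda$ from $1+i\tau$, then
\[
|F(s)|\leq e^{B|s-s^*|}\,|F(s^*)|,\qquad\text{where}\quad B\ll M\Big(1+\frac QM\Big)^{4/K}.
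\]
\end{proposition}

\begin{proof}
Put $r=K\lambda$ and $z_0=1+r+i\tau$. Call the $Z$ zeros in the statement \emph{near}, and all other zeros of $F$ \emph{far}. Define
\[
P(z)=\prod_{\rho\text{ near}}(z-\rho),\qquad G(z)=\frac{(F/P)'}{F/P}(z)=\frac{F'}{F}(z)-\sum_{\rho\text{ near}}\frac{1}{z-\rho}.
\]
Every far zero satisfies $|\rho-z_0|\geq3r$, so $G$ is holomorphic for $|z-z_0|<3r$. Let $B_-$, $B$, and $B_+$ be the maxima of $|G|$ on the closed discs with center $z_0$ and radii $r-\lambda$, $r+\lambda$, and $2r$, respectively.

The smallest disc lies in the half-plane $\re(z)\geq1+\lambda$. There, $(F'/F)(z)\ll1/\lambda$ by \eqref{eqn:logderiv}, and $|z-\rho|\geq\lambda$ for every zero $\rho$. Thus $B_-\ll M$.

On the largest disc, every far zero satisfies $|z-\rho|\geq|z_0-\rho|/3$. The entire function $F(z)=\xi(z)/L(z,\pi_\infty)$ has order at most $1$, so its Hadamard factorization and Lemma~\ref{lem:zerosum} give
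\[
|G'(z)|=\Big|\sum_{\rho\text{ far}}\frac{1}{(z-\rho)^2}\Big|\leq9\sum_{F(\rho)=0}\frac{1}{|z_0-\rho|^2}\ll\frac Qr.
\]
Integrating from $z_0$, we obtain $B_+\ll M+Q$.

The three circles theorem states that $B\leq B_-^{1-\theta}B_+^{\theta}$, where
\[
\theta=\frac{\log((r+\lambda)/(r-\lambda))}{\log(2r/(r-\lambda))}\leq\frac{2}{(K-1)\log2}\leq\frac4K.
\]
This proves the bound for $B$. The middle disc contains the segment from $s^*$ to $s$, and integrating $G$ along it gives $|(F/P)(s)|\leq e^{B|s-s^*|}|(F/P)(s^*)|$. Finally, every zero lies to the left of the line $\sigma=\sigma_0$, and so is closer to $s$ than to $s^*$. Hence $|P(s)|\leq|P(s^*)|$, and the proposition follows.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number $\phi$ chosen before Lemma~\ref{lem:peak} does not depend on $L$, and it is zero in the real case. By Lemma~\ref{lem:localize}, it satisfies $|\phi|\ll N$, so $|\phi|\leq y\leq Q$. Let $H$ and $s$ be as in Proposition~\ref{prop:growth}, let $c_3\geq96c_5$, and set
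\[
R=\frac Qy\geq2,\qquad K=12\log R>8,\qquad\lambda=\frac{L}{48y}.
\]
The range of $L$ gives $2H/y\leq\lambda\leq1/48$. In particular, $\lambda\geq1/Q$ and $K\lambda\leq Q$. Both $s$ and $s^*$ are at distance at most $(H+1)/y\leq\lambda$ from $1+i\phi$. Thus Proposition~\ref{prop:circles} applies with $\tau=\phi$. Since $4K\lambda=(L/y)\log R$, the number $Z$ is the left side of \eqref{eqn:main}.

As $F(s^*)\neq0$, comparison with \eqref{eqn:growth} shows that
\[
\frac y4<B\ll M\Big(1+\frac QM\Big)^{4/K},\qquad M=\frac{Z+1}{\lambda}.
\]
If $M\leq y$, then $1+Q/M\leq2Ry/M$. Since $R^{4/K}=e^{1/3}$ and $4/K<1/2$, it follows that $y\ll M(y/M)^{1/2}$, that is, $M\gg y$. The same conclusion is trivial if $M>y$. Therefore $Z+1\gg\lambda y\gg L$, with an implied constant independent of $c_3$. Since $L\geq c_3$, taking $c_3$ sufficiently large gives $Z\gg L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KKT}]
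Take $C_1$ so large that the range of $x$ forces $x\geq c_1$. Then \eqref{eqn:large} holds. Put $C_2=c_3/\delta$, $C_3=C_6=1$, $C_4=c_2$, and $C_5=\delta c_4$, and again let $R=(\log\CC)/\log x$. Since $\ell_\kappa\leq\kappa/4\leq(2\kappa-1)/4$ and $R^{1-2\delta}\geq1$, we have
\[
c_3N^{8/(2\kappa-1)}\leq\delta L\leq\log x.
\]
Apply Theorem~\ref{thm:main} with $\delta L$ in place of $L$, and note that $\delta\log R\leq R^\delta$.
\end{proof}

\begin{remark}
As in \cite{KKT}, the statements count all zeros of $L(s,\pi)$. A disc of radius $r$ centered on $\re(s)=1$ contains $O(r)$ trivial zeros. In the range of Theorem~\ref{thm:KKT}, the disc in \eqref{eqn:main} has radius $o(L)$ as $\CC\to\infty$, so that theorem also holds for the nontrivial zeros alone.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:cusp}]
Deligne's bound and the prime number theorem place $L(s,f)$ in $\mathfrak{S}(2)$ with $\kappa=2$ and $A_0\ll1$, and its coefficients are real. For large $k$ we have $k\leq\CC\leq k^3$, so $\log(\log\CC/\log x)\leq3\log(\log k/\log x)$ when $x\leq\sqrt k$. Apply Theorem~\ref{thm:main} with $L/3$ in place of $L$.
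\end{proof}

\end{document}
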